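\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Exact rates of mixing]{Exact rates of mixing for\\ heterochaos baker maps and the Dyck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of decay of correlations for the heterochaos baker maps preserving the Lebesgue measure, for every parameter and every H\"older exponent. It is the largest of three explicit sequences, one for each coordinate direction, and it bounds correlations of all orders. The central sequence carries a factor $1$, $n^{-1/2}$ or $n^{-3/2}$ according as the H\"older exponent is below, at or above a critical value. When the last form dominates, as it does for the mostly neutral map, we obtain an asymptotic formula. We prove the corresponding results for the two ergodic measures of maximal entropy of the Dyck system. We also obtain an exponential functional correlation bound for nonstationary compositions.
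\end{abstract}

\maketitle

\section{Introduction}

An orbit of the classical baker map is a sequence of coin tosses, and its correlations can be computed by hand. Saiki, Takahasi and Yorke \cite{STY} designed the heterochaos baker maps to play the same role beyond uniform hyperbolicity. These maps have a central direction that is sometimes expanded and sometimes contracted, and they are coded by the Dyck system \cite{TY}.

Takahasi \cite{T} proved that H\"older continuous functions have exponentially decaying correlations unless the center is mostly neutral, and he proved the same for the measures of maximal entropy of the Dyck system. The proof goes through Young towers \cite{You} and does not identify the rate. In the mostly neutral case, Takahasi and Tsujii \cite{TT} showed that the optimal rate is $n^{-3/2}$.

In this paper we find the optimal rate in all cases, including its polynomial factor. We first recall the two systems and then state the results.

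\subsection{The heterochaos baker maps}
Fix an integer $m\geq2$. For $a\in(0,\frac1m)$ put
\[p=ma,\qquad q=1-p,\qquad b=\frac qm.\]
Let $D=\{\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_m\}$, and for $i\in\{1,\ldots,m\}$ let
\[\Omega_{\alpha_i}=[(i-1)a,ia)\times[0,1]^2,\qquad
\Omega_{\beta_i}=[p,1]\times\left[\tfrac{i-1}m,\tfrac im\right)\times[0,1].\]
Define $g=g_a$ on $[0,1]^3$ by
\[g(x,y,z)=\begin{cases}
\left(\dfrac{x-(i-1)a}{a},\ \dfrac{y+i-1}{m},\ pz\right)&\text{on }\Omega_{\alpha_i},\\[3mm]
\left(\dfrac{x-p}{q},\ my-i+1,\ bz+p+(i-1)b\right)&\text{on }\Omega_{\beta_i}.
\end{cases}\]
Values on the boundaries play no role. The first two coordinates define a map $f_a$ of $[0,1]^2$. Both maps preserve the Lebesgue measure $\Leb$, and $g_a$ is invertible off a null set. The center (the $y$-direction) is called \emph{mostly expanding}, \emph{mostly neutral} or \emph{mostly contracting} according as $p<\frac12$, $p=\frac12$ or $p>\frac12$.

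\subsection{The Dyck system}
Read $\alpha_i$ and $\beta_i$ as the left and right brackets of type $i$. The Dyck shift $\Sigma_D\subset D^{\mathbb Z}$ consists of the sequences in which no left bracket is closed by a right bracket of another type. Its projection to $D^{\mathbb Z_+}$ is denoted by $\Sigma_D^+$, and the left shifts by $\sigma$ and $\sigma_+$. On both spaces we use the metric
\[d(\omega,\omega')=\exp(-\min\{|i|\colon\omega_i\neq\omega_i'\}).\]

The itinerary of a typical $g_a$-orbit through the sets $\Omega_{\alpha_i}$, $\Omega_{\beta_i}$ lies in $\Sigma_D$. Let $\nu_p$ be the image of $\Leb$ under this coding, and let $\nu_p^+$ be its projection to $\Sigma_D^+$. Krieger \cite{Kri} showed that the Dyck shift has exactly two ergodic measures of maximal entropy. By \cite[Section~5.4]{T} they are the measures $\nu_p$ (on $\Sigma_D^+$, the measures $\nu_p^+$) with $p=\frac m{m+1}$ and $p=\frac1{m+1}$.

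\subsection{Statements of the results}
For $\eta\in(0,1]$ let $\mathscr H_\eta$ be the space of real $\eta$-H\"older functions on the space under consideration. We write $|\varphi|_\eta$ for the H\"older constant and put $\|\varphi\|_\eta=|\varphi|_\infty+|\varphi|_\eta$. If $T$ preserves a probability measure $\nu$, put
\[{\rm Cor}_n(\varphi,\psi)=\int\varphi\,(\psi\circ T^n)\,{\rm d}\nu-\int\varphi\,{\rm d}\nu\int\psi\,{\rm d}\nu.\]
We say $(T,\nu)$ \emph{mixes at the exact rate $r_n$ on $\mathscr H_\eta$} if there is $C>0$ such that the following hold.
\begin{itemize}
\item[(i)] $|{\rm Cor}_n(\varphi,\psi)|\leq C|\varphi|_\eta|\psi|_\eta\, r_n$ for all $\varphi,\psi\in\mathscr H_\eta$ and $n\geq1$.
\item[(ii)] For all $k\geq2$, $\varphi_1,\ldots,\varphi_k\in\mathscr H_\eta$ and $0\leq n_1<\cdots<n_k$,
\[\left|\int\prod_{j=1}^k\varphi_j\circ T^{n_j}\,{\rm d}\nu-\prod_{j=1}^k\int\varphi_j\,{\rm d}\nu\right|\leq Ck\prod_{j=1}^k\|\varphi_j\|_\eta\sum_{j=2}^kr_{n_j-n_{j-1}}.\]
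\item[(iii)] There are $\varphi,\psi\in\mathscr H_\eta$ with ${\rm Cor}_n(\varphi,\psi)\geq C^{-1}r_n$ for all $n\geq1$.
\end{itemize}

The rates are built from
\[\gamma=m^{-\eta},\qquad \rho=2\sqrt{pq},\qquad \eta_c=\frac{|\log(p/q)|}{2\log m},\qquad R_n=\frac{\rho^n}{(n+1)^{3/2}},\]
\[X=q^{1+\eta}+\gamma p^{1+\eta},\qquad Z=p^{1+\eta}+\gamma q^{1+\eta},\]
and
\[Y_n=\begin{cases}
\left(\gamma\max\{p,q\}+\gamma^{-1}\min\{p,q\}\right)^n&\text{if }\eta<\eta_c,\\
(n+1)^{-1/2}\rho^n&\text{if }\eta=\eta_c,\\
(n+1)^{-3/2}\rho^n&\text{if }\eta>\eta_c.
\end{cases}\]

\begin{theorema}
Let $a\in(0,\frac1m)$ and $\eta\in(0,1]$. On $\mathscr H_\eta$, the system $(g_a,\Leb)$ mixes at the exact rate $X^n+Y_n+Z^n$, and $(f_a,\Leb)$ mixes at the exact rate $X^n+Y_n$.
\end{theorema}

Each term dominates somewhere: $X^n$ for $p$ near $0$, $Y_n$ for $p$ near $\frac12$, and $Z^n$ for $p$ near $1$. For the original map of \cite{STY}, where $m=2$ and $a=\frac13$, we have $\eta_c=\frac12$, and the exact rate for every $\eta>\frac12$ is $n^{-3/2}(2\sqrt2/3)^n$.

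When $R_n$ is the dominant term, each correlation sequence has a precise asymptotic form.

\begin{theoremb}
Suppose $\eta>\eta_c$ and $\max\{X,Z\}<\rho$. This holds for every $\eta$ if $a=\frac1{2m}$. Then there are bounded bilinear forms $\mathcal B_+$, $\mathcal B_-$ on $\mathscr H_\eta$, neither of them zero, such that for $(g_a,\Leb)$ and all $\varphi,\psi\in\mathscr H_\eta$,
\begin{equation}\label{asymp}
{\rm Cor}_n(\varphi,\psi)=\frac{\rho^n}{n^{3/2}}\Big(\mathcal B_+(\varphi,\psi)+(-1)^n\mathcal B_-(\varphi,\psi)+o(1)\Big)\quad\text{as }n\to\infty.
\end{equation}
The same holds for $(f_a,\Leb)$, with no condition on $Z$.
\end{theoremb}

For functions of $y$ the two forms are given in \eqref{forms}. For instance, the mostly neutral map with $m=2$ satisfies
\[{\rm Cor}_n(y,y)=\sqrt{\frac2\pi}\;n^{-3/2}\left(1+\frac{(-1)^n}{81}+o(1)\right).\]

\begin{theoremc}
Let $p\in(0,1)$, $\eta\in(0,1]$ and $\theta=e^{-\eta}$. On $\mathscr H_\eta$, the system $(\sigma,\nu_p)$ mixes at the exact rate $(n+1)\theta^n+R_n$, and $(\sigma_+,\nu_p^+)$ mixes at the exact rate $\theta^n+R_n$. If $\theta<\rho$, then a formula of the form \eqref{asymp} holds for both systems. In particular, all this applies to the two ergodic measures of maximal entropy, with $\rho=\frac{2\sqrt m}{m+1}$.
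\end{theoremc}

Our last result concerns compositions $T_n=f_{a_{n-1}}\circ\cdots\circ f_{a_0}$, where $T_0$ is the identity. Here we make no claim that the exponential rate is the best one.

\begin{theoremd}
Let $0<\underline a\leq\overline a<\frac1{2m}$ and $\eta\in(0,1]$. There are $C>0$ and $\lambda\in(0,1)$ with the following property. Let $(a_t)_{t\geq0}$ be any sequence in $[\underline a,\overline a]$, let $\mu$ be a probability measure on $[0,1]^2$ with density $h\in\mathscr H_\eta$, and let $0\leq t_1<\cdots<t_l\leq n$. Let $F$ be a bounded Borel function of $l+1$ points of $[0,1]^2$ that is $\eta$-H\"older with constant $H$ in each of the first $l$. Then
\[\begin{split}\bigg|\int F(T_{t_1}w,\ldots,T_{t_l}w,T_nw)\,{\rm d}\mu(w)
&-\iint F(T_{t_1}w,\ldots,T_{t_l}w,w')\,{\rm d}\mu(w)\,{\rm d}w'\bigg|\\
&\leq C\|h\|_\eta(|F|_\infty+H)\lambda^{n-t_l}.\end{split}\]
\end{theoremd}

\subsection{Outline of proofs and the structure of the paper}
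We use neither inducing nor towers. Once we know at which times an orbit visits $\bigcup_i\Omega_{\alpha_i}$, the remaining randomness is a family of independent uniform variables, which we call tokens. The map only moves tokens from the expansion of $x$ to that of $y$, and from there to that of $z$. In Section~2 we bound a covariance by a sum over tokens of the product of their influences on the two functions. The position of a token inside $y$ performs a random walk, so this sum can be evaluated.

In Section~3 we show that the resulting bound is attained, which proves Theorem~A. Theorem~B follows from this bound and an exact computation for step functions. In Section~4 we apply the same inequality with different influences to prove Theorem~C. In Section~5 we prove Theorem~D by a coupling.

\subsection{Comparison with earlier results}
Theorems~A and C sharpen \cite[Theorems~B and C]{T} and make \cite[Theorem~A]{T}, on mixing of all orders, quantitative. For $a=\frac1{2m}$, properties (i) and (iii) in Theorem~A are the main theorem of \cite{TT}, which settled a conjecture in \cite{STYY}. At that parameter the new statements are (ii) and Theorem~B. Alves and Bahsoun \cite{AB} proved exponential mixing for physical measures of a wider family with mostly contracting center, including maps that do not preserve $\Leb$. We do not treat those maps. We know of no earlier determination of the optimal rate for any $a\neq\frac1{2m}$, or for the measures of maximal entropy of the Dyck system.

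For nonstationary compositions, Lepp\"anen and Takahasi \cite{LT} proved exponential memory loss, and a functional correlation bound of order $(t_l+1)e^{-c\sqrt{n-t_l}}$, which they regard as likely suboptimal. They assume in addition that $\underline a>(4m\overline a-1)/(4m^2\overline a)$. Theorem~D makes the bound exponential and removes both the factor $t_l+1$ and this assumption; see Remark~\ref{LT-rem}.

Several ingredients are borrowed. The description of the averaged central dynamics by a random walk with an absorbing wall is due to Takahasi and Tsujii \cite{TT}, who used Haar wavelets in the neutral case. Measures on the Dyck shift obtained by assigning independent types to matched brackets appear in \cite{Kri,Mey}. Conditioning on the walk is standard for $T,T^{-1}$ transformations \cite{DDKN}, and the first half of Proposition~\ref{cov} is a martingale estimate of Efron--Stein type \cite{ES}. Eigenfunctions like those of Lemma~\ref{eigen} are familiar from the study of essential spectra of transfer operators \cite{CI}.

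\section{Dynamics of the heterochaos baker maps}
In Section~\ref{tokens} we introduce the tokens, and in Section~\ref{cov-sec} we prove the covariance inequality. In Section~\ref{paths} we estimate the random walk, and in Section~\ref{chain} we compute correlations in the central direction. Throughout, $\lesssim$ and $\asymp$ involve positive constants depending only on $m$, $a$ and $\eta$.

\subsection{Signs and tokens}\label{tokens}
Let $\tau$ be the first component of $g$ and $\tau^*$ the third component of $g^{-1}$. Both are interval maps with increasing affine full branches. The branch domains of $\tau$ have lengths $a,\ldots,a,q$, and those of $\tau^*$ have lengths $p,b,\ldots,b$. An $x$-, $y$- or $z$-\emph{cylinder of order $j\geq0$} is a branch domain of the $j$-th iterate of $\tau$, of $y\mapsto my \bmod 1$, or of $\tau^*$, respectively. We discard all points having a coordinate that is an endpoint of a cylinder. What remains is a product set of full measure on which $g$ is bijective.

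We regard this set as a probability space, with expectation $\E$. For $t\in\mathbb Z$ write $g^t(w)=w_t=(x_t,y_t,z_t)$, and let $\omega_t\in D$ satisfy $w_t\in\Omega_{\omega_t}$. Put $(\ve_t,c_t)=(1,i)$ if $\omega_t=\alpha_i$, and $(\ve_t,c_t)=(-1,i)$ if $\omega_t=\beta_i$. We call $\ve=(\ve_t)_{t\in\mathbb Z}$ the sequence of \emph{signs}. Expand
\[y_t=\sum_{k\geq0}(d_{t,k}-1)m^{-k-1},\qquad d_{t,k}\in\{1,\ldots,m\}.\]

The $\tau$-itinerary of $x_t$ records the signs $\ve_s$ with $s\geq t$, together with $c_s$ whenever $\ve_s=1$. The $\tau^*$-itinerary of $z_t$ records the signs $\ve_s$ with $s<t$, in reverse order, together with $c_s$ whenever $\ve_s=-1$. Now $x_t,y_t,z_t$ are independent and uniformly distributed. Hence the signs are independent, and each equals $1$ with probability $p$. Moreover, conditionally on $\ve$, the variables
\begin{equation}\label{list}
c_s\ \ (s\geq t,\ \ve_s=1),\qquad d_{t,k}\ \ (k\geq0),\qquad c_s\ \ (s<t,\ \ve_s=-1)
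\end{equation}
are independent and uniform on $\{1,\ldots,m\}$. Together with $\ve$, the three groups determine $x_t$, $y_t$ and $z_t$ respectively.

By the definition of $g$,
\begin{equation}\label{stack}
\begin{aligned}
&\text{if }\ve_t=1,&&\text{then }d_{t+1,0}=c_t\text{ and }d_{t+1,k+1}=d_{t,k};\\
&\text{if }\ve_t=-1,&&\text{then }c_t=d_{t,0}\text{ and }d_{t+1,k}=d_{t,k+1}.
\end{aligned}
\end{equation}
So for fixed $\ve$, the lists \eqref{list} for different $t$ are rearrangements of a single family of independent variables. We call the members of this family \emph{tokens}, and their values \emph{colors}.

A token $\kappa$ has an \emph{entrance time} $s(\kappa)\in\mathbb Z\cup\{-\infty\}$ and an \emph{exit time} $e(\kappa)\in\mathbb Z\cup\{\infty\}$. It belongs to $x_t$ if $t\leq s(\kappa)$, and to $z_t$ if $t>e(\kappa)$. If $s(\kappa)<t\leq e(\kappa)$, it is a digit $d_{t,k}$ of $y_t$, and we call $k=k_t(\kappa)$ its \emph{depth}. All these quantities are functions of $\ve$. Every integer is the entrance time or the exit time of exactly one token. The color of $\kappa$ appears in the itinerary $(\omega_t)$ only at the places $s(\kappa)$ and $e(\kappa)$.

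By \eqref{stack}, the depth changes by $\ve_t$ at time $t$, and the token exits when its depth would become negative. Thus the token of depth $k$ at time $t$ has depth $l$ at time $t+n$ with probability
\[K_n(k,l)=\mathbb P\big(k+\ve_1+\cdots+\ve_j\geq0\text{ for }1\leq j\leq n,\ \ k+\ve_1+\cdots+\ve_n=l\big),\]
and this event depends only on $\ve_t,\ldots,\ve_{t+n-1}$.

Finally, let $\mathscr P_j$ be the sigma-algebra generated by $(y_j,z_j)$, and $\mathscr F_j$ the one generated by $(x_j,y_j)$. By \eqref{stack}, $\mathscr P_j$ increases with $j$ and determines $(\omega_s)_{s<j}$, while $\mathscr F_j$ decreases with $j$ and determines $(\omega_s)_{s\geq j}$. The variable $x_j$ is independent of $\mathscr P_j$, and $z_j$ is independent of $\mathscr F_j$.

\subsection{A covariance inequality}\label{cov-sec}
We write $\ve_{<j}$ and $\ve_{\geq j}$ for the two halves of $\ve$, and put $\osc F=\sup F-\inf F$.

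\begin{prop}\label{cov}
Let $F$, $G$ be bounded measurable functions and let $n\geq1$. Assume the following.
\begin{itemize}
\item[(a)] Changing only the color of a token $\kappa$ changes $F$ by at most $\Delta_F(\kappa)$ and $G$ by at most $\Delta_G(\kappa)$, where these bounds depend only on $\ve$ and $\kappa$.
\item[(b)] For $0\leq j\leq n$ we have $|F-\E[F|\mathscr P_j]|\leq\Phi_j$ and $|G-\E[G|\mathscr F_j]|\leq\Psi_j$, where $\Phi_j$ is a function of $\ve_{<j}$ and $\Psi_j$ is a function of $\ve_{\geq j}$.
\end{itemize}
Then, with $\Phi_{-1}=\osc F$ and $\Psi_{n+1}=\osc G$,
\[|\Cov(F,G)|\leq\E\sum_\kappa\Delta_F(\kappa)\Delta_G(\kappa)+\sum_{j=-1}^n\E\Phi_j\;\E\Psi_{j+1}.\]
\end{prop}

\begin{proof}
Put $\bar F=\E[F|\ve]$ and $\bar G=\E[G|\ve]$. Then
\[\Cov(F,G)=\E\Cov(F,G\,|\,\ve)+\Cov(\bar F,\bar G).\]
Fix $\ve$, enumerate the tokens, and reveal their colors one at a time. Since the colors are independent, (a) shows that the martingale differences of $F$ and $G$ at the step revealing $\kappa$ are bounded by $\Delta_F(\kappa)$ and $\Delta_G(\kappa)$. Differences at distinct steps are orthogonal. Therefore $|\Cov(F,G\,|\,\ve)|\leq\sum_\kappa\Delta_F(\kappa)\Delta_G(\kappa)$.

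For $0\leq j\leq n$ put $F_j=\E[F|\ve_{<j}]$ and $G_j=\E[G|\ve_{\geq j}]$. The sequence $\ve_{<j}$ is $\mathscr P_j$-measurable and $\ve_{\geq j}$ is independent of $\mathscr P_j$, so $\E[\E[F|\mathscr P_j]\,|\,\ve]=F_j$. Hence (b) gives $|\bar F-F_j|\leq\Phi_j$. In the same way $|\bar G-G_j|\leq\Psi_j$.

Put also $F_{-1}=\E F$, $F_{n+1}=\bar F$ and $G_{n+1}=\E G$. For $-1\leq j\leq n$, the function $F_{j+1}-F_j$ has mean zero and is independent of $G_{j+1}$. Consequently
\[\Cov(\bar F,\bar G)=\sum_{j=-1}^n\E\big[(F_{j+1}-F_j)(\bar G-G_{j+1})\big].\]
We have $|F_{j+1}-F_j|\leq\Phi_j$. This is clear for $j=-1$ and $j=n$, and otherwise it follows from $F_{j+1}-F_j=\E[\bar F-F_j\,|\,\ve_{<j+1}]$. Since $\Phi_j$ and $\Psi_{j+1}$ are independent, the proposition follows.
\end{proof}

\subsection{Counting paths}\label{paths}
Put $\zeta=\sqrt{p/q}$ and
\[\Theta_n=\sum_{k,l\geq0}\gamma^{k+l}K_n(k,l).\]

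\begin{lemma}\label{walk}\
\begin{itemize}
\item[(a)] $K_n(k,l)\lesssim(k+1)(l+1)\zeta^{l-k}R_n$ for all $n,k,l\geq0$.
\item[(b)] For fixed $k$ and $l$, as $n\to\infty$,
\[K_n(k,l)/R_n=\sqrt{2/\pi}\,\big(1+(-1)^{n+k+l}\big)(k+1)(l+1)\zeta^{l-k}+o(1).\]
\item[(c)] $\Theta_n\asymp Y_n$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the classical formula (cf.\ \cite[Chapter~XIV]{Fel})
\[K_n(k,l)=\zeta^{l-k}\rho^n\,\frac2\pi\int_0^\pi\cos^nt\;\sin((k+1)t)\,\sin((l+1)t)\,{\rm d}t.\]
Indeed, both sides agree for $n=0$, vanish for $l=-1$, and satisfy $K_{n+1}(k,l)=pK_n(k,l-1)+qK_n(k,l+1)$ for $l\geq0$. Item (a) follows from $|\sin((k+1)t)|\leq(k+1)\sin t$ and $\int_0^\pi|\cos t|^n\sin^2t\,{\rm d}t\lesssim(n+1)^{-3/2}$. Item (b) follows from Laplace's method at $t=0$ and $t=\pi$, since $\int_0^\infty t^2e^{-nt^2/2}{\rm d}t=\sqrt{\pi/2}\,n^{-3/2}$.

By the same formula, $\Theta_n$ is symmetric in $p$ and $q$. So in (c) we may assume $p\geq q$, and then $\zeta=m^{\eta_c}$. If $\eta>\eta_c$, then $\gamma\zeta<1$ and (a) gives $\Theta_n\lesssim R_n$. The reverse bound follows from (b) applied to $K_n(0,0)+K_n(0,1)$, which is positive for every $n$.

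If $\eta\leq\eta_c$, put $Y=p\gamma+q/\gamma$ and consider the walk $\tilde S_n$ that steps up with probability $\tilde p=p\gamma/Y$ and down otherwise. Its kernel satisfies $\gamma^{l-k}K_n(k,l)=Y^n\tilde K_n(k,l)$, and so
\[\Theta_n=Y^n\sum_{k\geq0}\gamma^{2k}\,\mathbb P\Big(\min_{j\leq n}\tilde S_j\geq-k\Big).\]
If $\eta<\eta_c$, then $\tilde p>\frac12$, and these probabilities are bounded away from zero. If $\eta=\eta_c$, then $\tilde p=\frac12$ and $Y=\rho$. By reflection the probability equals $\mathbb P(-k\leq\tilde S_n\leq k+1)$, which lies between constant multiples of $(n+1)^{-1/2}$ and $(k+1)(n+1)^{-1/2}$. In both cases $\Theta_n\asymp Y_n$.
\end{proof}

Let $Y=\lim Y_n^{1/n}$. If $p\geq q$, then $Y=pt+q/t$ with $t=\max\{\gamma,\zeta^{-1}\}\in[\gamma,1]$. It follows that $\rho\leq Y\leq1$ and $Y\geq p\gamma+q>X$. Using the symmetry in $p$ and $q$, we conclude that $Y_n$ is non-increasing, that $Y_n\geq R_n$, and that
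\begin{equation}\label{XY}
X<Y\ \text{ if }p\geq q,\qquad Z<Y\ \text{ if }p\leq q.
\end{equation}

We record some estimates on convolutions, for a fixed $\lambda\in(0,1)$ on which the constants may depend:
\begin{gather}
\sum_{j=0}^n\lambda^jY_{n-j}\lesssim Y_n\ \text{ if }\lambda<Y,\label{conv1}\\
\sum_{j=0}^n\lambda^jR_{n-j}\lesssim\lambda^n+R_n,\qquad\sum_{j=0}^nR_jR_{n-j}\lesssim R_n.\label{conv2}
\end{gather}
The first follows from $Y_{n-j}\leq(j+1)^{3/2}Y^{-j}Y_n$. The second follows in the same way if $\lambda<\rho$, and from $\sum_j(j+1)^{-3/2}<\infty$ if $\lambda\geq\rho$. For the third, split the sum at $n/2$.

\subsection{Correlations in the central direction}\label{chain}
On $L^2[0,1]$ consider the isometry $Uv(y)=v(my\bmod1)$ and its adjoint $Lv(y)=\frac1m\sum_{i=0}^{m-1}v(\frac{y+i}m)$. For $v\in L^2[0,1]$ and $k\geq0$ put
\[v_k=(I-UL)L^kv\in\ker L.\]
The spaces $U^k\ker L$ are mutually orthogonal, and $L^kv\to\int v$ in $L^2$. By telescoping, $v-\int v=\sum_{k\geq0}U^kv_k$.

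\begin{lemma}\label{central}
For all $u,v\in L^2[0,1]$ and $n\geq0$,
\[\Cov(u(y_0),v(y_n))=\sum_{k,l\geq0}K_n(k,l)\langle u_k,v_l\rangle.\]
\end{lemma}

\begin{proof}
Since $x_t$ is independent of $\mathscr P_t$, we have
\begin{equation}\label{markov}
\E[v(y_{t+1})|\mathscr P_t]=Qv(y_t),\qquad Q=pL+qU.
\end{equation}
Let $h\in\ker L$. Then $QU^lh=pU^{l-1}h+qU^{l+1}h$, where the first term is absent if $l=0$. By induction $Q^nU^lh=\sum_kK_n(k,l)U^kh$. Now expand $\langle u-\int u,Q^n(v-\int v)\rangle$.
\end{proof}

\begin{lemma}\label{finite}
Let $F$ be $\mathscr P_N$-measurable and $G$ be $\mathscr F_0$-measurable, both bounded. Suppose that $u(y_N)=\E[F|y_N]$ and $v(y_0)=\E[G|y_0]$ depend on only finitely many digits. Then $\Cov(F,G\circ g^n)/R_n$ converges along even $n$ and along odd $n$.
\end{lemma}

\begin{proof}
We have $\E[G\circ g^n|\mathscr P_n]=v(y_n)$. For $n\geq N$, \eqref{markov} and Lemma~\ref{central} therefore give
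\[\Cov(F,G\circ g^n)=\langle u,Q^{n-N}v\rangle-\int u\int v=\sum_{k,l}K_{n-N}(k,l)\langle u_k,v_l\rangle.\]
For large $k$ the functions $L^ku$ and $L^kv$ are constant, so $u_k=v_k=0$. Thus the sum is finite, and Lemma~\ref{walk}(b) applies.
\end{proof}

\section{Exact rates for the heterochaos baker maps}
In Section~\ref{upper-sec} we prove the upper bound, for a class of functions that also contains step functions. In Section~\ref{eigen-sec} we construct the functions that attain it. Theorems~A and B are proved in Sections~\ref{pfA} and \ref{pfB}.

\subsection{Upper bounds}\label{upper-sec}
For a bounded Borel function $\varphi$, let $[\varphi]_\eta$ be the least constant such that
\[|\varphi(w)-\varphi(w')|\leq[\varphi]_\eta|I|^\eta\]
whenever $w$ and $w'$ differ in only one coordinate, and the two values of that coordinate lie in a common cylinder $I$. Then $[\varphi]_\eta\leq|\varphi|_\eta$ and $\osc\varphi\leq3[\varphi]_\eta$.

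\begin{prop}\label{upper}
Let $F=\prod_{i=1}^k\varphi_i(w_{t_i})$ with all $t_i\leq0$, and put $H=\sum_iH_i$, where $H_i=[\varphi_i]_\eta\prod_{j\neq i}|\varphi_j|_\infty$. For all $n\geq1$,
\[|\Cov(F,\psi(w_n))|\lesssim H[\psi]_\eta\,(X^n+Y_n+Z^n).\]
If $\psi$ does not depend on $z$, the term $Z^n$ can be omitted.
\end{prop}

\begin{proof}
We proceed in three steps.
\smallskip

\noindent\emph{Step 1: Influences.}
Put $A(1)=a^\eta$, $A(-1)=q^\eta$, $B(1)=p^\eta$, $B(-1)=b^\eta$, and for $s\leq t$ put
\[A_{s,t}=\prod_{s\leq j<t}A(\ve_j),\qquad B_{s,t}=\prod_{s\leq j<t}B(\ve_j).\]
These are the $\eta$-th powers of the lengths of the cylinders of order $t-s$ containing $x_s$ and $z_t$ respectively. Their expectations are $X^{t-s}$ and $Z^{t-s}$. For a token $\kappa$ define
\[W_t(\kappa)=\begin{cases}A_{t,s(\kappa)}&\text{if }t\leq s(\kappa),\\
\gamma^{k_t(\kappa)}&\text{if }s(\kappa)<t\leq e(\kappa),\\
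B_{e(\kappa)+1,t}&\text{if }t>e(\kappa).\end{cases}\]
Changing the color of $\kappa$ moves only one coordinate of $w_t$, within a cylinder $I$ with $|I|^\eta=W_t(\kappa)$. So Proposition~\ref{cov}(a) holds for $F$ and $G=\psi(w_n)$ with $\Delta_F=\sum_iH_iW_{t_i}$ and $\Delta_G=[\psi]_\eta W_n$.

Let $0\leq j\leq n$. The pair $(y_j,z_j)$ determines $y_{t_i}$, $z_{t_i}$ and the cylinder of order $j-t_i$ containing $x_{t_i}$. The pair $(x_j,y_j)$ determines $x_n$, $y_n$ and the cylinder of order $n-j$ containing $z_n$. So Proposition~\ref{cov}(b) holds with $\Phi_j=\sum_iH_iA_{t_i,j}$ and $\Psi_j=[\psi]_\eta B_{j,n}$. Put
\[\Gamma_n=\E\sum_\kappa W_0(\kappa)W_n(\kappa),\qquad M_n=\sum_{j=0}^nX^jZ^{n-j}.\]
By stationarity, Proposition~\ref{cov} gives
\begin{equation}\label{reduce}
|\Cov(F,G)|\lesssim[\psi]_\eta\Big(\sum_iH_i\Gamma_{n-t_i}+HM_n\Big).
\end{equation}

\noindent\emph{Step 2: The sum over tokens.}
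Put $\Theta'_n=\sum_l\gamma^lK_n(0,l)$ and $\Theta''_n=\sum_k\gamma^kK_n(k,0)$. We split $\Gamma_n$ according to the coordinates to which $\kappa$ belongs at times $0$ and $n$. In the mixed cases we sum over the entrance time $s$ and the exit time $e$, and use the independence of signs in disjoint time intervals. The six parts are
\begin{align*}
\Gamma_n^{xx}&\leq\sum_{s\geq n}X^s,&
\Gamma_n^{xy}&=p\sum_{s=0}^{n-1}X^s\,\Theta'_{n-1-s},\\
\Gamma_n^{yy}&=\Theta_n,&
\Gamma_n^{yz}&=q\sum_{e=0}^{n-1}\Theta''_e\,Z^{n-1-e},\\
\Gamma_n^{zz}&\leq\sum_{e<0}Z^{n-1-e},&
\Gamma_n^{xz}&=pq\sum_{0\leq s<e<n}X^s\,K_{e-s-1}(0,0)\,Z^{n-1-e}.
\end{align*}

\noindent\emph{Step 3: Estimates.}
The three parts on the left are $\lesssim X^n$, $\lesssim Y_n$ and $\lesssim Z^n$ respectively, the second by Lemma~\ref{walk}(c).

If $p\geq q$, then $\Theta'_n\leq\Theta_n\lesssim Y_n$ and $X<Y$ by \eqref{XY}, so \eqref{conv1} gives $\Gamma_n^{xy}\lesssim Y_n$. If $p<q$, then $\zeta<1$ and Lemma~\ref{walk}(a) gives $\Theta'_n\lesssim R_n$, so \eqref{conv2} gives $\Gamma_n^{xy}\lesssim X^n+R_n$. In either case $\Gamma_n^{xy}\lesssim X^n+Y_n$. Exchanging the roles of $p$ and $q$ gives $\Gamma_n^{yz}\lesssim Z^n+Y_n$.

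Next, $X-Z=(1-\gamma)(q^{1+\eta}-p^{1+\eta})$. If $p\neq q$, then $X\neq Z$ and $M_n\lesssim X^n+Z^n$. If $p=q$, then $X=Z<1=\rho$ and $M_n=(n+1)X^n\lesssim R_n$. In either case $M_n\lesssim X^n+Z^n+R_n$. Lemma~\ref{walk}(a) and \eqref{conv2} now give
\[\Gamma_n^{xz}\lesssim\sum_{j=0}^nR_jM_{n-j}\lesssim X^n+Z^n+R_n.\]
Thus $\Gamma_n+M_n\lesssim X^n+Y_n+Z^n$. The right side is non-increasing in $n$, so \eqref{reduce} yields the first assertion.

If $\psi$ does not depend on $z$, we may take $\Delta_G(\kappa)=0$ when $e(\kappa)<n$, and $\Psi_j=0$ for $j\leq n$. Then only $\Gamma^{xx}$, $\Gamma^{xy}$ and $\Gamma^{yy}$ occur in \eqref{reduce}, and $M_n$ is replaced by $X^n$. This yields the second assertion.
\end{proof}

\subsection{H\"older eigenfunctions}\label{eigen-sec}
\begin{lemma}\label{eigen}
Let $T\colon[0,1]\to[0,1]$ have finitely many increasing affine full branches, with domains $I_1,I_2,\ldots$ numbered so that $|I_1|=|I_2|$. Let $L_T$ be its transfer operator with respect to the Lebesgue measure, and put $\lambda=\sum_i|I_i|^{1+\eta}$. Then there is a non-zero $\varphi\in\mathscr H_\eta$ with $\int\varphi=0$ and $L_T\varphi=\lambda\varphi$.
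\end{lemma}

\begin{proof}
If $\eta=1$, take $\varphi(x)=x-\frac12$. Suppose $\eta<1$. Put $h(x)=\min\{x,1-x\}$, and let $\chi_0$ be $h\circ T$ on $I_1$, $-h\circ T$ on $I_2$, and zero elsewhere. Then $\chi_0$ is Lipschitz, it vanishes at the endpoints of all the $I_i$, and $L_T\chi_0=0$. Let $I^j(x)$ be the branch domain of $T^j$ containing $x$, and put
\[\chi_j(x)=|I^j(x)|^\eta\chi_0(T^jx),\qquad\varphi=\sum_{j\geq0}\chi_j.\]
The series converges uniformly, and $L_T\chi_j=\lambda\chi_{j-1}$ for $j\geq1$. Hence $L_T\varphi=\lambda\varphi$, and $\int\varphi=0$ because $\lambda<1$. If $x\in I_1$ and $Tx$ is a common endpoint of two of the $I_i$, then $\varphi(x)=\chi_0(x)>0$.

It remains to check that $\varphi$ is H\"older. Let $|x-x'|=\delta$. On a branch domain $I$ of $T^j$, the function $\chi_j$ is bounded by $|I|^\eta$, has Lipschitz constant $O(|I|^{\eta-1})$, and vanishes at the endpoints. Therefore
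\[|\chi_j(x)-\chi_j(x')|\leq C\sum_{I\in\{I^j(x),I^j(x')\}}\min\{|I|^\eta,\delta|I|^{\eta-1}\}.\]
The lengths $|I^j(x)|$ decrease at each step by a factor at most $\max_i|I_i|<1$. Since $0<\eta<1$, the sum of these bounds over $j$ is $O(\delta^\eta)$.
\end{proof}

\subsection{Proof of Theorem~A}\label{pfA}
We regard functions on $[0,1]^2$ as functions on $[0,1]^3$ that do not depend on $z$. Let $r_n$ be the asserted rate. Property (i) is the case $k=1$ of Proposition~\ref{upper}. For (ii), put $J_j=\E\prod_{i\leq j}\varphi_i(w_{n_i})$. After a shift of time by $n_{j-1}$, Proposition~\ref{upper} gives
\[|J_j-J_{j-1}\E\varphi_j|\lesssim k\,r_{n_j-n_{j-1}}\prod_{i\leq j}\|\varphi_i\|_\eta.\]
Multiplying by $\prod_{i>j}|\E\varphi_i|$ and summing over $j$ gives (ii).

For (iii), apply Lemma~\ref{eigen} to $\tau$, to $\tau^*$ and to $y\mapsto my\bmod1$. The eigenvalues are $X$, $Z$ and $\gamma$. Since $x_n=\tau^n(x_0)$ and $z_0=(\tau^*)^n(z_n)$, the first two eigenfunctions satisfy
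\[{\rm Cor}_n(\varphi,\varphi)=X^n\|\varphi\|_{L^2}^2\quad\text{and}\quad{\rm Cor}_n(\varphi,\varphi)=Z^n\|\varphi\|_{L^2}^2\]
respectively. The third has $\varphi_k=\gamma^k\varphi_0$ in the notation of Section~\ref{chain}, and $\varphi_0\neq0$ since $\varphi\neq0$. By Lemmas~\ref{central} and \ref{walk}(c), it satisfies
\[{\rm Cor}_n(\varphi,\varphi)=\Theta_n\|\varphi_0\|_{L^2}^2\asymp Y_n.\]
One of the sequences $X^n$, $Y_n$, $Z^n$ dominates the other two up to a constant, and the corresponding function verifies (iii) for $g_a$. For $f_a$ we choose between $X^n$ and $Y_n$. \qed

\subsection{Proof of Theorem~B}\label{pfB}
The hypotheses are open in $\eta$, so they also hold for some $\eta'<\eta$. Proposition~\ref{upper} with exponent $\eta'$ gives
\begin{equation}\label{unif}
|{\rm Cor}_n(\varphi,\psi)|\leq C[\varphi]_{\eta'}[\psi]_{\eta'}R_n.
\end{equation}
For $f_a$ this needs no condition on $Z$.

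Let $\varphi,\psi\in\mathscr H_\eta$. Define $\varphi^N$ by averaging $\varphi$ over each product of three cylinders of order $N$, and define $\psi^N$ likewise. This operation preserves independence of $z$. We have $|\varphi-\varphi^N|_\infty\to0$. We also have $[\varphi^N]_\eta\leq[\varphi]_\eta$, because a cylinder is either contained in a cylinder of order $N$ or is a union of such cylinders. Hence
\begin{equation}\label{interp}
[\varphi-\varphi^N]_{\eta'}\leq\big(2[\varphi]_\eta\big)^{\eta'/\eta}\big(2|\varphi-\varphi^N|_\infty\big)^{1-\eta'/\eta}\to0.
\end{equation}
By \eqref{unif}, ${\rm Cor}_n(\varphi^N,\psi^N)/R_n$ converges to ${\rm Cor}_n(\varphi,\psi)/R_n$ as $N\to\infty$, uniformly in $n$.

The function $F=\varphi^N(w_0)$ is $\mathscr P_N$-measurable, and $G=\psi^N(w_N)$ is $\mathscr F_0$-measurable. The depth of a token changes by at most $N$ in $N$ steps. So, as a function of $(y_N,z_N)$, $F$ involves only the first $2N$ digits of $y_N$. Similarly, as a function of $(x_0,y_0)$, $G$ involves only the first $2N$ digits of $y_0$. By Lemma~\ref{finite}, ${\rm Cor}_n(\varphi^N,\psi^N)/R_n$ converges along even $n$ and along odd $n$. By the uniform convergence, so does ${\rm Cor}_n(\varphi,\psi)/R_n$. Let $\mathcal B_+$ and $\mathcal B_-$ be half the sum and half the difference of the even and odd limits. These forms are bilinear, are bounded by \eqref{unif}, and satisfy \eqref{asymp}.

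Suppose $\varphi$ and $\psi$ depend only on $y$. Then $\|\varphi_k\|_{L^2}\leq\osc L^k\varphi\leq|\varphi|_\eta\gamma^k$, and similarly for $\psi$. Since $\gamma\max\{\zeta,\zeta^{-1}\}<1$, Lemmas~\ref{central} and \ref{walk} and dominated convergence give
\begin{equation}\label{forms}
\mathcal B_\pm(\varphi,\psi)=\sqrt{\frac2\pi}\sum_{k,l\geq0}(\pm1)^{k+l}(k+1)(l+1)\zeta^{l-k}\langle\varphi_k,\psi_l\rangle.
\end{equation}
For $\varphi=\psi=\cos2\pi y$, which lies in $\ker L$, both forms equal $1/\sqrt{2\pi}$. So neither is zero. \qed

\begin{remark}
More smoothness cannot bring the rate below $R_n$, for any $a$. Indeed, for $\varphi=\cos2\pi y$ we have ${\rm Cor}_n(\varphi,\varphi)=\frac12K_n(0,0)$, and the generating function of the Catalan numbers gives
\[\sum_{n\geq0}{\rm Cor}_n(\varphi,\varphi)\,t^n=\frac{1-\sqrt{1-\rho^2t^2}}{\rho^2t^2}.\]
This function has branch points at $\pm1/\rho$. Hence the transfer operator cannot have essential spectral radius less than $\rho$ on any Banach space that contains $\varphi$ and on which integration against $\varphi$ is continuous.
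\end{remark}

\section{Exact rates for the Dyck system}
In Section~\ref{dyck-upper} we estimate the sum over tokens for the symbolic metric, and in Section~\ref{pfC} we prove Theorem~C. We realize $\nu_p$ as the law of the itinerary $\omega=(\omega_t)$, and regard functions on $\Sigma_D^+$ as functions on $\Sigma_D$.

\subsection{Upper bounds}\label{dyck-upper}
\begin{prop}\label{dyck-prop}
Let $F=\prod_{i=1}^k\varphi_i(\sigma^{t_i}\omega)$ with all $t_i\leq0$, and put $H=\sum_iH_i$, where $H_i=|\varphi_i|_\eta\prod_{j\neq i}|\varphi_j|_\infty$. For all $n\geq1$,
\[|\Cov(F,\psi(\sigma^n\omega))|\lesssim H|\psi|_\eta\big((n+1)\theta^n+R_n\big).\]
If all the functions belong to $\mathscr H_\eta(\Sigma_D^+)$, the factor $n+1$ can be omitted.
\end{prop}

\begin{proof}
The color of $\kappa$ affects $\omega$ only at $s=s(\kappa)$ and $e=e(\kappa)$. So Proposition~\ref{cov}(a) holds with $\Delta_F=\sum_iH_iW_{t_i}$ and $\Delta_G=|\psi|_\eta W_n$, where now
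\[W_t(\kappa)=\theta^{|s-t|}+\theta^{|e-t|},\qquad\theta^\infty=0.\]
Since $\mathscr P_j$ determines $(\omega_t)_{t<j}$ and $\mathscr F_j$ determines $(\omega_t)_{t\geq j}$, Proposition~\ref{cov}(b) holds with $\Phi_j=H\theta^j$ and $\Psi_j=|\psi|_\eta\theta^{n-j}$. The second sum in that proposition is therefore $\lesssim H|\psi|_\eta(n+1)\theta^n$. Each of the two asserted rates satisfies $r_{n'}\lesssim r_n$ for $n'\geq n$, so it suffices to bound $\Gamma_n=\E\sum_\kappa W_0(\kappa)W_n(\kappa)$.

For $n\in\mathbb Z$ put
\[h_n=\sum_{j\in\mathbb Z}\theta^{|j|+|j-n|}\asymp(|n|+1)\theta^{|n|}.\]
For $d\geq1$, the probability that some token enters at time $j$ and exits at time $j+d$ is $pqK_{d-1}(0,0)\lesssim R_d$. Recall that every integer is the entrance or exit time of exactly one token. Expanding $W_0W_n$ into four terms gives
\[\Gamma_n\lesssim h_n+\sum_{d\geq1}R_d\,(h_{n+d}+h_{n-d}).\]
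We have $\sum_dR_dh_{n+d}\lesssim h_n$ and $\sum_{d>n}R_dh_{n-d}\lesssim R_n$. The remaining sum $\sum_{d\leq n}R_dh_{n-d}$ is $\lesssim(n+1)\theta^n$ if $\theta\geq\rho$. If $\theta<\rho$, it is $\lesssim R_n$, by \eqref{conv2} with some $\lambda\in(\theta,\rho)$. This proves the first assertion.

In the one-sided case we may take $\Psi_j=0$ for $j\leq n$, so the second sum in Proposition~\ref{cov} is $\lesssim H|\psi|_\eta\theta^n$. We may also take $W_t(\kappa)=\theta^{j-t}$, where $j$ is the least finite element of $\{s,e\}$ with $j\geq t$, and $W_t(\kappa)=0$ if there is no such element. The tokens with $0\leq s<n\leq e$ contribute to $\Gamma_n$ at most a constant times
\[\sum_{s=0}^{n-1}\theta^s\sum_{e\geq n}R_{e-s}\,\theta^{e-n}\lesssim\sum_{s=0}^{n-1}\theta^sR_{n-s}\lesssim\theta^n+R_n.\]
Every other token with $W_n(\kappa)\neq0$ has $W_0(\kappa)=\theta^j$ for some $j\geq n$, and distinct tokens have distinct $j$. These contribute at most $\theta^n/(1-\theta)$.
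\end{proof}

\subsection{Proof of Theorem~C}\label{pfC}
Properties (i) and (ii) follow from Proposition~\ref{dyck-prop}, exactly as in Section~\ref{pfA}.

For (iii), the functions $\varphi=\sum_{j\in\mathbb Z}\theta^{|j|}\ve_j$ and $\varphi^+=\sum_{j\geq0}\theta^j\ve_j$ are $\eta$-H\"older. As the signs are independent with variance $4pq$,
\[{\rm Cor}_n(\varphi,\varphi)=4pq\,h_n,\qquad{\rm Cor}_n(\varphi^+,\varphi^+)=\frac{4pq}{1-\theta^2}\,\theta^n.\]
This settles the case $\theta\geq\rho$. If $\theta<\rho$, let $\chi(\omega)$ be $1$ if $c_0=1$, be $-1$ if $c_0=2$, and be zero otherwise. Given $\ve$, the variables $\chi(\omega)$ and $\chi(\sigma^n\omega)$ have mean zero. They are equal if one token enters at time $0$ and exits at time $n$, and they are independent otherwise. Hence
\[{\rm Cor}_n(\chi,\chi)=\frac{2pq}mK_{n-1}(0,0)\qquad(n\geq1).\]
Exactly one of $K_{n-1}(0,0)$ and $K_n(0,0)$ is positive, so Lemma~\ref{walk}(b) gives ${\rm Cor}_n(\chi,\chi+\chi\circ\sigma)\asymp R_n$. These functions are defined on $\Sigma_D^+$, so (iii) holds for both shifts.

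Finally, let $\theta<\rho$, and choose $\eta'<\eta$ with $e^{-\eta'}<\rho$. By Proposition~\ref{dyck-prop}, $|{\rm Cor}_n(\varphi,\psi)|\leq C|\varphi|_{\eta'}|\psi|_{\eta'}R_n$. For $\varphi\in\mathscr H_\eta$, define $\varphi^N$ by choosing one value of $\varphi$ on each set of sequences with prescribed $(\omega_t)_{|t|<N}$. Then $|\varphi^N|_\eta\leq|\varphi|_\eta$ and $|\varphi-\varphi^N|_\infty\to0$, so $|\varphi-\varphi^N|_{\eta'}\to0$ as in \eqref{interp}.

Lemma~\ref{finite} applies to $F=\varphi^N(\omega)$ and $G=\psi^N(\sigma^N\omega)$. Indeed, a digit of $y_N$ that entered after time $-N$ has depth less than $2N$, and so does a digit of $y_0$ that exits before time $2N$. The argument of Section~\ref{pfB} now gives \eqref{asymp}. The formula for ${\rm Cor}_n(\chi,\chi)$ shows that neither form is zero. \qed

\section{Nonstationary compositions}
In this section we prove Theorem~D by resampling the first two coordinates at time $n$, and then compare the result with \cite{LT}.

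\subsection{Proof of Theorem~D}
Let $w_0$ be uniform on $[0,1]^3$. Put $w_{t+1}=g_{a_t}(w_t)$ and $P_t=(x_t,y_t)$, so that $P_t=T_tP_0$. The rules \eqref{stack} still hold. The signs are independent, and $\ve_t=1$ with probability $p_t=ma_t$.

Let $\tilde P_n$ be uniform on $[0,1]^2$ and independent of $w_0$. Let $(\tilde w_t)_{0\leq t\leq n}$ be the orbit that ends at $\tilde w_n=(\tilde P_n,z_n)$, and let $\tilde P_t$ denote its first two coordinates. Then $\tilde w_0$ is uniform and independent of $P_n$. The quantity to be estimated is therefore the absolute value of
\begin{equation}\label{coupled}
\E\big[h(P_0)F(P_{t_1},\ldots,P_{t_l},P_n)-h(\tilde P_0)F(\tilde P_{t_1},\ldots,\tilde P_{t_l},P_n)\big].
\end{equation}
Since the two orbits share $z_n$, they have the same signs $\ve_0,\ldots,\ve_{n-1}$. For the same reason, the tokens that exit at times $0,\ldots,n-1$ have the same colors for both orbits.

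Fix $t\leq n$. Let $-M\leq0$ be the minimum of $\ve_t+\cdots+\ve_{j-1}$ over $t\leq j\leq n$, and let $j$ attain it. Then $j-t\geq M$. The first $M$ digits of $y_t$ exit before time $j$, and so does every token that enters during $[t,j)$. Hence $y_t$ and $\tilde y_t$ have the same first $M$ digits, and the two itineraries agree on $[t,j)$. With $\delta=1-m\underline a\in(\frac12,1)$, it follows that both $|x_t-\tilde x_t|$ and $|y_t-\tilde y_t|$ are at most $\delta^M$.

Put $\bar p=m\overline a<\frac12$. Choose $\xi<1$ with $\xi>\max\{\delta^\eta,\bar p/(1-\bar p)\}$, so that $\lambda=\bar p/\xi+(1-\bar p)\xi<1$. Since $M\geq-(\ve_t+\cdots+\ve_{n-1})$,
\[\E|P_t-\tilde P_t|^\eta\leq2\,\E\xi^M\leq2\prod_{s=t}^{n-1}\Big(\frac{p_s}\xi+(1-p_s)\xi\Big)\leq2\lambda^{n-t}.\]
Thus \eqref{coupled} is at most
\[2|h|_\eta|F|_\infty\lambda^n+2|h|_\infty H\sum_{i=1}^l\lambda^{n-t_i}\leq\frac2{1-\lambda}\|h\|_\eta(|F|_\infty+H)\lambda^{n-t_l}\]
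in absolute value. \qed

\begin{remark}\label{LT-rem}
Take $l=1$, $t_1=0$ and $F$ depending only on its last variable. Then Theorem~D says that the total variation distance between $(T_n)_*\mu$ and $\Leb$ is $O(\lambda^n)$. We may therefore replace ${\rm d}w'$ in Theorem~D by ${\rm d}(T_n)_*\mu(w')$, at the cost of increasing $C$. No regularity is required in the last variable, so $F$ may depend on the whole orbit from time $n$ on. This gives the functional correlation bound of \cite{LT} with an exponential rate.
\end{remark}

\end{document}
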